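\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\nz}{\operatorname{nz}}

\begin{document}

\begin{center}
{\LARGE\bfseries Optimal Repair I/O and Repair Bandwidth\\[0.3em]
of Long $(n,n-r,\ell)$ MDS Array Codes\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
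\end{center}

\begin{abstract}
Wu determined the optimal worst-case repair bandwidth and repair I/O of MDS
array codes with redundancy $r=2$ and sub-packetization $\ell=2$. We treat
general $r$ and $\ell$ for long codes over large fields. With $k=n-r$, the
optimal repair I/O is exactly $k+(r-1)\lceil n/(r+1)\rceil$ when $\ell=r$, and
exactly $k+\lceil n/(2r-2)\rceil$ when $\ell=2<r$. For all $2\le\ell\le r$ we
determine its excess over $n$ asymptotically within a factor $r/(r-1)$. For all
$\ell\ge r$ it equals $(n\ell/r)(1+\Theta(1/\log_r\ell))$, with absolute implied
constants. Hence the sub-packetization needed to bring the repair I/O within a
factor $1+\varepsilon$ of the cut-set bound is $r^{\Theta(1/\varepsilon)}$.
Finally, for $\ell=2$ the optimal repair bandwidth is $n+\Theta(n/r^2)$, so the
two repair costs depend differently on $r$.
\end{abstract}

\tableofcontents

\section{Introduction}

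When a node of an MDS-coded storage system fails, its repair has two costs. The
\emph{repair bandwidth} counts the symbols that the helpers send, and the
\emph{repair I/O} counts the symbols that they read. Both are at least the
cut-set bound $(n-1)\ell/r$ of \cite{DGWWR}. For fixed redundancy $r$, meeting
this bound forces the sub-packetization $\ell$ to grow exponentially with the
length $n$; see \cite{TWB,BVK} for I/O and \cite{AG} for bandwidth. This raises
the question of what can be achieved when $\ell$ is fixed
\cite[Open Problem~9]{RBS}.

We use the notation of \cite{Wu}. Let $r,\ell\ge2$, $k=n-r\ge1$ and
$[n]=\{1,\dots,n\}$. An $(n,k,\ell)$ \emph{MDS array code} $\C$ over $\F_q$ is
the kernel of a matrix $H=[H_1\,\cdots\,H_n]$, with
$H_j\in\F_q^{r\ell\times\ell}$, in which any $r$ blocks form an invertible
matrix. A \emph{repair matrix} for node $i$ is a matrix
$M\in\F_q^{\ell\times r\ell}$ such that $MH_i$ is invertible. Writing $\nz$ for
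the number of non-zero columns, put
\[
\beta_i(\C)=\min_M\sum_{j\ne i}\rank(MH_j),\qquad
\gamma_i(\C)=\min_M\sum_{j\ne i}\nz(MH_j),
\]
where $M$ runs over the repair matrices for node $i$. Let $\beta(\C)$ and
$\gamma(\C)$ be the maxima over $i$, and let $\beta_{\opt}^{(q,n,r,\ell)}$ and
$\gamma_{\opt}^{(q,n,r,\ell)}$ be their minima over all such codes.

Building on Zhang, Li and Hu \cite{ZLH25}, Wu \cite{Wu} determined both
quantities for $r=\ell=2$ and all $q$ and $n$. When $q$ is large compared with
$n$, and apart from five small lengths, the values are
$k+\lceil n/4\rceil$ for bandwidth and $k+\lceil n/3\rceil$ for I/O. We extend
this part of the theory to general parameters. Call $q$ \emph{large} if
$q>2r\ell\binom nr$. This hypothesis is used only in the constructions; all our
lower bounds hold over every field.

\begin{theorem}[Main Result I]\label{thm:I}
For every $r\ge2$ there is $n_0(r)$ such that, for $n\ge n_0(r)$ and large $q$,
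\[
\gamma_{\opt}^{(q,n,r,r)}=k+(r-1)\left\lceil\frac n{r+1}\right\rceil,
\]
and, if $r\ge3$,
\[
\gamma_{\opt}^{(q,n,r,2)}=k+\left\lceil\frac n{2r-2}\right\rceil .
\]
\end{theorem}

\begin{theorem}[Main Result II]\label{thm:II}
Let $r,\ell\ge2$, let $n\ge n_0(r,\ell)$, and let $q$ be large.
\begin{enumerate}[label=(\alph*)]
\item If $\ell\le r$, then
\[
\left(1+\frac{(\ell-1)^2}{r\ell-1}-o(1)\right)n
\le\gamma_{\opt}^{(q,n,r,\ell)}
\le k+(\ell-1)^2\left\lceil\frac n{r\ell-\ell}\right\rceil,
\]
where $o(1)\to0$ as $n\to\infty$, uniformly in $q$.
\item If $\ell\ge r$, then
\[
\frac{n\ell}r\left(1+\frac{10^{-5}}{\log_r\ell}\right)
\le\gamma_{\opt}^{(q,n,r,\ell)}
\le\frac{n\ell}r\left(1+\frac{12}{\log_r\ell}\right).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Main Result III]\label{thm:III}
Let $n>r\ge2$, let $q$ be large, and put $s=\lfloor r/2\rfloor$ and
$K=3s(s+1)/2$, so that $K\ge3(r^2-1)/8$. Then
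\[
k+\left\lceil\frac{n-2r+2}{2r^2-3r+2}\right\rceil
\le\beta_{\opt}^{(q,n,r,2)}\le n-2+\left\lceil\frac nK\right\rceil .
\]
\end{theorem}

At $r=2$, the first formula of Theorem~\ref{thm:I} is the value
$\lceil(4n-6)/3\rceil$ of \cite{Wu}, and the lower bound in
Theorem~\ref{thm:III} is the bound $\lceil(5n-10)/4\rceil$ of \cite{ZLH25}. The
second formula of Theorem~\ref{thm:I} shows that the denominator $3$ found there
belongs to the family $\ell=r$ and is exceptional within the family $\ell=2$.
Theorems~\ref{thm:I} and~\ref{thm:III} also separate the two costs. For
$\ell=2$ and $n\to\infty$, the excess over $n$ has order $n/r$ for I/O and order
$n/r^2$ for bandwidth.

The known lower bounds for general $(r,\ell)$ include the projective counting
bound \cite{LW}, the incidence-multiplicity bound \cite{WuInc}, and the
mixed-alphabet bounds of \cite{ZLH26}. They constrain one repair matrix at a
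time. Over a large field a single node can be repaired at the cut-set bound
whenever $r\mid\ell$, so such bounds cannot detect the excess terms above. Our
bounds come from the interaction between the repair matrices of different nodes.

On the constructive side, Guruswami and Rawat \cite{GR,RTGE} obtained repair I/O
within a factor $1+1/m$ of the cut-set bound with $\ell=r^m$.
Theorem~\ref{thm:II} shows that this is best possible up to a constant in the
exponent. For $0<\varepsilon<1/3$, the least $\ell$ that allows repair I/O at
most $(1+\varepsilon)n\ell/r$ for arbitrarily long codes is
$r^{\Theta(1/\varepsilon)}$. This is the repair I/O analogue, for all linear MDS
array codes, of a conjecture of Guruswami and Jiang on the repair bandwidth of
Reed--Solomon codes \cite[Conjecture~I.6]{GJ}. The arguments of \cite{TWB,BVK}
use equality in the cut-set bound, and the main difficulty is to tolerate an
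error of order $1/\log_r\ell$.

Several questions remain open. We do not determine the exact leading coefficient
of the repair I/O for $3\le\ell<r$ or for $\ell>r$. For bandwidth we treat only
$\ell=2$, and only up to a constant factor in the excess. Unlike \cite{Wu}, we
do not determine the optimum for small fields or short codes.

Section~\ref{sec:prelim} sets up the linear algebra. Sections~\ref{sec:small}
and~\ref{sec:large} prove the lower bounds for small and large
sub-packetization. Section~\ref{sec:constr} contains the constructions, and
Section~\ref{sec:main} deduces the main theorems.

\section{A Dual Reformulation of Linear Exact Repair}\label{sec:prelim}

We use the dual of the subspace language of \cite{LW,Wu}. Let $\F$ be the
algebraic closure of $\F_q$ and let $\V=\F^{r\ell}$. Extending scalars changes
neither ranks nor zero columns. Write $h_{j,1},\dots,h_{j,\ell}\in\V$ for the
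columns of $H_j$.

For each node $b$, fix a repair matrix $M_b$ attaining $\gamma_b(\C)$. Its row
space $L_b\le\V^*$ is the \emph{repair space} of $b$. It has dimension $\ell$
and pairs perfectly with the column space of $H_b$. Different nodes may have the
same repair space. For a repair space $L$, put
\[
T(L,j)=\{y\in[\ell]:L\text{ does not vanish on }h_{j,y}\},\qquad
c(L,j)=|T(L,j)|.
\]
Then
\begin{equation}\label{eq:cost}
c(L_b,b)=\ell,\qquad \sum_{j\in[n]}c(L_b,j)=\gamma_b(\C)+\ell .
\end{equation}

Let $\B$ be a family of repair spaces. The \emph{$\B$-type} of a node $j$ is the
tuple $(T(L,j))_{L\in\B}$. A node is \emph{$\B$-regular} if at least $r$ nodes,
itself included, have its $\B$-type. Clearly,
\begin{equation}\label{eq:irregular}
\text{at most }(r-1)2^{\ell|\B|}\text{ nodes are not $\B$-regular.}
\end{equation}

For a $\B$-regular node $j$, choose $r$ nodes of its type, including $j$, and
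let $U_y$ be the span of their $y$-th columns. The MDS property gives
$\V=U_1\oplus\dots\oplus U_\ell$ with $\dim U_y=r$. We call the dual
decomposition $\V^*=A_1\oplus\dots\oplus A_\ell$ the \emph{splitting} of $j$
with respect to $\B$. A space $L\in\B$ vanishes on $U_y$ exactly when
$y\notin T(L,j)$. In particular,
\begin{equation}\label{eq:one}
c(L,j)\ge1,\quad\text{with equality if and only if $L\le A_y$ for some $y$.}
\end{equation}

Next we cut by a generic hyperplane, as in the geometric form of Dilworth
truncation \cite{Lov}. For $0\ne v\in\V$, put $X=v^\perp\le\V^*$ and
$L^\circ=L\cap X$. Thus $\dim X=r\ell-1$ and $X^*=\V/\langle v\rangle$. Given a
splitting of $j$, write $v=v_1+\dots+v_\ell$ with $v_y\in U_y$, and set
\[
G_j=\langle v_1,\dots,v_\ell\rangle/\langle v\rangle\le X^*.
\]
We write $\rank(G,U)$ for the rank of the pairing between $G\le X^*$ and
$U\le X$.

\begin{lemma}\label{lem:generic}
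One can choose $v$ so that the following hold for all repair spaces $L,L'$, all
families $\B$, and all $\B$-regular nodes $j$.
\begin{enumerate}[label=(\alph*)]
\item If $L\cap L'\ne0$, then $L\cap L'\not\le X$. In particular,
$\dim L^\circ=\ell-1$.
\item $G_j$ has dimension $\ell-1$ and pairs perfectly with $L_j^\circ$.
\item If $L\in\B$, then $\rank(G_j,L^\circ)\le c(L,j)-1$. Moreover,
$\rank(G_j,L^\circ)\ge1$ when $c(L,j)\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many conditions, so it suffices to show that each holds on a
non-empty Zariski-open set. This is clear for (a). Part (b) holds whenever
$v_1,\dots,v_\ell$ restrict to a basis of $L_j^*$. This is an open condition,
and it is satisfied by $v=\sum_yh_{j,y}$.

For (c), the vectors $v_y$ with $y\notin T(L,j)$ vanish on $L$, and the sum of
the others vanishes on $L^\circ$. This gives the upper bound. If $c(L,j)\ge2$,
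then at least two of the $U_y$ have non-zero image in $L^*$, and these images
span a space of dimension $\ell\ge2$. So, for generic $v$, two of the $v_y$ are
independent on $L$, and one of them is non-zero on $L^\circ$.
\end{proof}

Throughout Section~\ref{sec:small}, $v$ is chosen as in Lemma~\ref{lem:generic}.

\section{The Small Sub-Packetization Regime}\label{sec:small}

\subsection{Repair I/O: The Leading Term}

The following rank inequality is proved with a filtration of Harder--Narasimhan
type.

\begin{lemma}\label{lem:rank}
Let $\dim X=D$, and let $(\mu_i)$ be a finite probability vector. For each $i$,
let $P_i\le X$ and $G_i\le X^*$ be perfectly paired subspaces of dimension $d$.
Put $\rho(U)=\sum_i\mu_i\rank(G_i,U)$. Then
\[
\sum_i\mu_i\,\rho(P_i)\ge\frac{d^2}D .
\]
If equality holds, then $\rho(U)\ge(d/D)\dim U$ for every $U\le X$.
\end{lemma}

\begin{proof}
Each function $U\mapsto\rank(G_i,U)=\dim U-\dim(U\cap G_i^\perp)$ is submodular,
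and hence so is $\rho$. Construct $0=X_0<X_1<\dots<X_s=X$ by choosing
$X_a>X_{a-1}$ to minimize
\[
\sigma_a=\frac{\rho(X_a)-\rho(X_{a-1})}{D_a},\qquad D_a=\dim X_a-\dim X_{a-1}.
\]
Minimality gives $\sigma_1\le\dots\le\sigma_s$. For $U\le X$, submodularity and
minimality give
\begin{align*}
\rho(U\cap X_a)-\rho(U\cap X_{a-1})
&\ge\rho\bigl((U\cap X_a)+X_{a-1}\bigr)-\rho(X_{a-1})\\
&\ge\sigma_a\bigl(\dim(U\cap X_a)-\dim(U\cap X_{a-1})\bigr).
\end{align*}
Let $p_a=\sum_i\mu_i\dim(P_i\cap X_a)$. Since $G_i$ pairs perfectly with $P_i$,
we have $p_a\le\rho(X_a)$, and $p_s=d=\rho(X)$. Summation by parts and the
Cauchy--Schwarz inequality now yield
\[
\sum_i\mu_i\rho(P_i)\ge\sum_a\sigma_a(p_a-p_{a-1})
\ge\sum_a\sigma_a\bigl(\rho(X_a)-\rho(X_{a-1})\bigr)
=\sum_a\sigma_a^2D_a\ge\frac{d^2}D .
\]
Equality forces every $\sigma_a$ to equal $d/D$, and $\sigma_1$ is the minimum
of $\rho(U)/\dim U$ over non-zero $U$.
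\end{proof}

\begin{proposition}\label{prop:leading}
For fixed $r,\ell\ge2$, every $(n,n-r,\ell)$ MDS array code satisfies
\[
\gamma(\C)\ge\left(1+\frac{(\ell-1)^2}{r\ell-1}-o(1)\right)n .
\]
\end{proposition}

\begin{proof}
Fix $t\ge2$ and choose nodes $b_1,\dots,b_t$ independently and uniformly. By
\eqref{eq:irregular}, with probability at least $1-tr2^{\ell t}/n$ every $b_i$
is regular for $\{L_{b_a}:a\ne i\}$. In that event, apply Lemma~\ref{lem:rank}
to the pairs $(L_{b_i}^\circ,G_{b_i})$ with equal weights.
Lemma~\ref{lem:generic} gives
\[
\frac1{t^2}\Bigl(t(\ell-1)+\sum_{a\ne i}\bigl(c(L_{b_a},b_i)-1\bigr)\Bigr)
\ge\frac{(\ell-1)^2}{r\ell-1},
\]
where the sum is over ordered pairs $(a,i)$. The left side is always at least
$-1$. By \eqref{eq:cost}, $\E\,c(L_{b_a},b_i)\le(\gamma(\C)+\ell)/n$ for
$a\ne i$. Take expectations, let $n\to\infty$, and then let $t\to\infty$.
\end{proof}

\subsection{Repair I/O for \texorpdfstring{$\ell=r$}{l=r}}

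\begin{proposition}\label{prop:diag}
Fix $r\ge2$. For all sufficiently large $n$, every $(n,n-r,r)$ MDS array code
satisfies $\gamma(\C)\ge k+(r-1)\lceil n/(r+1)\rceil$.
\end{proposition}

\begin{proof}
Suppose there are counterexamples with $n\to\infty$. By \eqref{eq:cost}, each of
their repair spaces satisfies
\begin{equation}\label{eq:diag}
\sum_jc(L,j)\le\frac{2r}{r+1}\,n+O(1).
\end{equation}

\emph{Step 1: there are boundedly many repair spaces.} Let $\B$ consist of $N$
distinct repair spaces, with $N$ fixed, and let $j$ be $\B$-regular. Since
$\dim L=\dim A_y=r$, \eqref{eq:one} shows that $c(L,j)=1$ for at most $r$ spaces
$L\in\B$. Hence $\sum_{L\in\B}c(L,j)\ge2N-r$. Averaging over $j$ and using
\eqref{eq:irregular} and \eqref{eq:diag}, we get $2N-r\le2rN/(r+1)+o(1)$. So,
for large $n$, there are at most $r(r+1)/2$ distinct repair spaces. From now on
$\B$ is the set of all of them.

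\emph{Step 2: there are exactly $r+1$.} Number the members of $\B$, and sort the
$\B$-regular nodes into classes according to their $\B$-type and their own
repair space. Pass to a subsequence along which $|\B|$ and the list of classes
are constant and the proportion of nodes in each class converges. In one code of
this subsequence, choose a node $j$ from each class whose limiting proportion
$\mu_j$ is positive. In this step, $i$ and $j$ range over the chosen nodes. We
have $\sum_j\mu_j=1$.

Put $d=r-1$ and $D=r^2-1$, and let $\rho(U)=\sum_j\mu_j\rank(G_j,U)$. By
Lemma~\ref{lem:generic} and \eqref{eq:diag},
\begin{equation}\label{eq:tight}
\rho(L^\circ)\le\sum_j\mu_j\bigl(c(L,j)-1\bigr)\le\frac{r-1}{r+1}=\frac{d^2}D
\qquad(L\in\B).
\end{equation}
Thus equality holds in Lemma~\ref{lem:rank}, and $\rho(U)\ge(d/D)\dim U$ for all
$U$. It follows that both inequalities in \eqref{eq:tight} are equalities, and
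that $\rank(G_j,L^\circ)=c(L,j)-1$ for all $j$ and $L$. Also,
\[
\rho(L^\circ+L_j^\circ)+\rho(L^\circ\cap L_j^\circ)\ge\frac{2d^2}D
=\rho(L^\circ)+\rho(L_j^\circ),
\]
so the submodular inequality for this pair of subspaces is an equality for every
function $\rank(G_i,\cdot)$. Take $i=j$. As $G_j$ pairs perfectly with
$L_j^\circ$, we obtain
\[
c(L,j)-1=\rank(G_j,L^\circ\cap L_j^\circ)=\dim(L^\circ\cap L_j^\circ).
\]
In particular $c(L_i,j)=c(L_j,i)$. Writing $w(L)=\sum_{i:L_i=L}\mu_i$, we
conclude that for every $j$,
\begin{equation}\label{eq:sym}
\sum_{L\in\B}w(L)\,c(L,j)=\sum_i\mu_i\,c(L_j,i)=\frac{2r}{r+1}.
\end{equation}

Choose $j$ so that $w^*=w(L_j)$ is maximal, and let $S_j=\{L:c(L,j)=1\}$. Recall
that $|S_j|\le r$ and $c(L_j,j)=r$. The left side of \eqref{eq:sym} is at least
$1+(r-1)w^*$, so $w^*\le1/(r+1)$. It is also at least
\[
2-\sum_{L\in S_j}w(L)+(r-2)w^*\ge2-2w^*.
\]
Hence $w^*=1/(r+1)$, and $S_j$ consists of $r$ spaces of weight $w^*$. These
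spaces and $L_j$ carry all the weight. Therefore $w(L_i)=w^*$ for every $i$, and
the same conclusion applies to every $S_i$. By \eqref{eq:tight}, each $L\in\B$
belongs to some $S_i$, and so has weight $1/(r+1)$. Thus $|\B|=r+1$.

\emph{Step 3: counting.} In each code of the subsequence, some $L$ is the repair
space of at least $\lceil n/(r+1)\rceil$ nodes, and $c(L,j)=r$ for those nodes.
Suppose that $c(L,j_0)=0$ for some $j_0$. The values $c(L,j)$ on any $r$ nodes
sum to at least $\dim L=r$, so at most $r-2$ other nodes have $c(L,j)\le1$. This
contradicts \eqref{eq:diag} for large $n$. Consequently
$\gamma(\C)+r\ge n+(r-1)\lceil n/(r+1)\rceil$, a contradiction.
\end{proof}

\subsection{Repair I/O for \texorpdfstring{$\ell=2$}{l=2}}

Let $\ell=2$, and let $M$ be a repair matrix for node $b$. At most $r-1$
matrices $MH_j$ are zero, and if exactly $r-1$ are zero then all the others are
invertible. Hence, with $f$ standing for either $\rank$ or $\nz$,
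\begin{equation}\label{eq:two}
\sum_{j\ne b}f(MH_j)\ge\min\bigl\{2k,\ k+|\{j\in[n]:f(MH_j)=2\}|\bigr\}.
\end{equation}

\begin{proposition}\label{prop:two}
Let $r\ge3$ and $n\ge6r^2\,16^r$. Every $(n,n-r,2)$ MDS array code satisfies
$\gamma(\C)\ge k+\lceil n/(2r-2)\rceil$.
\end{proposition}

\begin{proof}
Put $K=2r-2$ and $e=(r-1)16^r$, so that $n/K\ge3e$. By \eqref{eq:irregular}, at
most $e$ nodes are irregular for any given family of at most $2r$ repair spaces.
Let $N(L)=\{j:c(L,j)=2\}$. If the proposition fails, then \eqref{eq:two} gives
$|N(L)|<n/K$ for every repair space $L$.

By Lemma~\ref{lem:generic}(a), the spaces $L^\circ$ are one-dimensional, and
they are distinct for distinct $L$. Call a set of repair spaces
\emph{independent} if the corresponding spaces $L^\circ$ are linearly
independent.

\emph{Step 1: no independent set has $2r-1$ members.} Let $\I$ be independent
with $|\I|\le2r-3$. More than $n/K$ nodes lie outside $\bigcup_{L\in\I}N(L)$, so
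one of them is $\I$-regular. By \eqref{eq:one}, there is a splitting
$\V^*=A_1\oplus A_2$ such that each member of $\I$ lies in $A_1$ or in $A_2$.
Since no repair space lies in $X$, each side contains at most $r-1$ members of
$\I$.

Call an independent set \emph{full} if it has $r-1$ members whose sum has
dimension at most $r$. A full subset of $\I$ lies on one side of the splitting.
Otherwise its sum would be $S_1\oplus S_2$, with $S_y\le A_y$ and
$S_y\not\le X$. Its $r-1$ independent spaces $L^\circ$ would then lie in
$(S_1\cap X)\oplus(S_2\cap X)$, which has dimension at most $r-2$.

Now suppose that $\mathcal J$ is independent and $|\mathcal J|=2r-1$. Every
subset of size $2r-3$ has $r-1$ members on one side of its splitting, so it
contains a full set. If two distinct full subsets of $\mathcal J$ intersected,
their union would have between $r$ and $2r-3$ members, all on one side of a
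splitting. This is impossible. So the full subsets are disjoint, and there are
at most two of them because $3(r-1)>2r-1$. Deleting two suitable members of
$\mathcal J$ leaves a set of size $2r-3$ with no full subset, a contradiction.

\emph{Step 2: a maximal independent set contains every repair space.} Let $\I$
be a maximal independent set, so that $|\I|\le K$. If $j$ is $\I$-regular, then
$G_j$ does not vanish on $L_j^\circ$. Hence it does not vanish on $P^\circ$ for
some $P\in\I$, and $j\in N(P)$ by Lemma~\ref{lem:generic}(c). So the sets
$N(P)$, $P\in\I$, cover at least $n-e$ nodes. Each of them therefore contains
more than $n/K-e$ nodes that lie in none of the others. Call these its
\emph{private} nodes.

Suppose that $L\notin\I$ is a repair space. Expand a generator of $L^\circ$ in
generators of the spaces $P^\circ$, $P\in\I$. At least two coefficients are
non-zero. Let $P$ have a non-zero coefficient, and let $j$ be a private node of
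$N(P)$ that is regular for $\I\cup\{L\}$. By Lemma~\ref{lem:generic}(c), $G_j$
is non-zero on $P^\circ$ and zero on the spaces coming from the other members of
$\I$. So it is non-zero on $L^\circ$, and $j\in N(L)$. This gives
$|N(L)|>2(n/K-e)-e\ge n/K$, a contradiction.

Every node $j$ lies in $N(L_j)$, and $L_j\in\I$ by Step 2. Hence
$n\le\sum_{P\in\I}|N(P)|<n$, which is absurd.
\end{proof}

\subsection{Repair Bandwidth for \texorpdfstring{$\ell=2$}{l=2}}

The next proof adapts the exterior algebra method for set-pair inequalities
\cite{Lov}.

\begin{proposition}\label{prop:bw}
Put $K_0=2r^2-3r+2$. Every $(n,n-r,2)$ MDS array code satisfies
$\beta(\C)\ge k+\lceil(n-2r+2)/K_0\rceil$.
\end{proposition}

\begin{proof}
In this proof only, let $M_b$ attain $\beta_b(\C)$. Let
$\omega_b\in\bigwedge^2\V^*$ be the wedge product of its rows, and let
$z_j=h_{j,1}\wedge h_{j,2}$. Then $\omega_b(z_j)=\det(M_bH_j)$. Put
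$R_b=\{j:\omega_b(z_j)\ne0\}$, so that $b\in R_b$.

Any $2r-1$ of the $z_j$ are linearly independent. Indeed, single out one node
$j$ and divide the others into two groups of size $r-1$. The annihilator of the
columns of either group restricts isomorphically onto the dual of the column
space of $H_j$. Choose $\phi$ in the first annihilator and $\phi'$ in the second
with independent restrictions. Then $\phi\wedge\phi'$ is non-zero on $z_j$ and
zero on the other $2r-2$ vectors.

Suppose that $K_0\max_b|R_b|\le n-2r+1$. Choose $b_1,\dots,b_{K_0}$ successively
so that $b_a\notin R_{b_1}\cup\dots\cup R_{b_{a-1}}$. The matrix
$(\omega_{b_a}(z_{b_{a'}}))$ is triangular with non-zero diagonal, so the forms
$\omega_{b_a}$ are independent. At least $2r-1$ of the $z_j$ are annihilated by
all of them. Hence $K_0+2r-1\le\dim\bigwedge^2\V=r(2r-1)$, which is false. So
some $|R_b|$ is at least $(n-2r+2)/K_0$. Since $k\ge\max\{1,n-2r+2\}$, the
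result follows from \eqref{eq:two}.
\end{proof}

\section{The Large Sub-Packetization Regime}\label{sec:large}

We record, for each column, which of several randomly chosen repair schemes read
it. If the repair I/O is close to the cut-set bound, then one further scheme
reads a set of columns that is almost independent of this record. Each scheme
therefore adds entropy, while the total entropy is at most $\log(r\ell)$.

\subsection{Almost Invariant Subspaces}

Let $\Omega$ be a finite set and let $U\le\F^\Omega$. Write $\rk_U(S)$ for the
dimension of the projection of $U$ to $S\subseteq\Omega$. A set $I$ is
\emph{independent for $U$} if $\rk_U(I)=|I|$, and it is a \emph{basis for $U$}
if also $|I|=\dim U$. We use the following fact repeatedly: if $U\le U'$, $J$ is
a basis for $U'$, and $U$ is supported on $S$, then $J\cap S$ contains a basis
for $U$.

Suppose that every $\omega\in\Omega$ has a \emph{pattern}
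$x(\omega)\in\{0,1\}^t$. For $I,I'\subseteq\Omega$, put
\[
I_z=\{\omega\in I:x(\omega)=z\},\qquad
\partial(I,I')=\sum_z\bigl(|I_z|-|I'_z|\bigr)_+ .
\]
Choose $\kappa\in\{2,3\}$ different from the characteristic, and let
$\zeta\in\F$ have order $\kappa$. An element $g\in(\Z/\kappa)^t$ acts on
$\F^\Omega$ by multiplying coordinate $\omega$ by
$\zeta^{\langle g,x(\omega)\rangle}$. Distinct patterns give distinct
characters, so an invariant subspace is the direct sum of its intersections with
the spaces $\F^{\Omega_z}$. Define
\[
\Lambda(U)=\E_g\dim(U+gU)-\dim U,
\]
where $g$ is uniform.

The next proof approximates $U$ by an invariant subspace. See \cite{KP,PR} for
results of this kind, and \cite{ABRS} for the standard device of optimizing an
invariant submodular function.

\begin{lemma}\label{lem:invariant}
If $I$ and $I'$ are independent for $U$, then
$\partial(I,I')\le2\Lambda(U)+\dim U-|I'|$.
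\end{lemma}

\begin{proof}
Let $d(Y,U)=2\dim(Y+U)-\dim Y-\dim U$. The function $\phi(Y)=\E_g\,d(Y,gU)$ is
submodular and invariant under the group. Its minimizers are closed under sums,
so the largest minimizer $Y$ is invariant. Therefore
$d(Y,U)=\phi(Y)\le\phi(U)=2\Lambda(U)$.

Put $y_z=\dim(Y\cap\F^{\Omega_z})$ and $e=\dim U-\dim(U\cap Y)$. The projection
of $U\cap Y$ to $I$ has dimension at least $|I|-e$ and at most
$\sum_z\min\{|I_z|,y_z\}$. Hence $\sum_z(|I_z|-y_z)_+\le e$. The same holds for
$I'$, so $\sum_z(y_z-|I'_z|)_+\le\dim Y-|I'|+e$. Adding these inequalities gives
\[
\partial(I,I')\le2e+\dim Y-|I'|=d(Y,U)+\dim U-|I'|.\qedhere
\]
\end{proof}

The subspaces arising from a code become almost invariant after a degeneration.
Let $w(\omega)=\sum_ax_a(\omega)$ and $w(I)=\sum_{\omega\in I}w(\omega)$. Let
$\Omega^{<a}$ and $\Omega^{=a}$ be the sets on which $w<a$ and $w=a$. Take the
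vectors of $U$ that vanish on $\Omega^{<a}$, and let $U^\flat_a$ be their
projection to $\Omega^{=a}$. Put $U^\flat=\bigoplus_aU_a^\flat\le\F^\Omega$.

The operation $U\mapsto U^\flat$ preserves dimensions and inclusions, and it
does not enlarge supports. All bases for $U^\flat$ have the same weight
\[
W(U)=\sum_aa\dim U_a^\flat=\sum_{a\ge1}\bigl(\dim U-\rk_U(\Omega^{<a})\bigr).
\]

\begin{lemma}\label{lem:flat}
Let $I$ be independent for $U$, and put
$e_a(I)=\rk_U(\Omega^{<a})-|I\cap\Omega^{<a}|\ge0$. For every integer
$\theta\ge1$,
\[
\rk_{U^\flat}(I)\ge|I\cap\Omega^{<\theta}|-\sum_{a=1}^\theta e_a(I).
\]
If $I$ is a basis for $U$, then $\sum_{a\ge1}e_a(I)=w(I)-W(U)$ and
$\rk_{U^\flat}(I)\ge\dim U-w(I)+W(U)$.
\end{lemma}

\begin{proof}
The rank of $I\cap\Omega^{=a}$ for $U^\flat$ is
\[
\rk_U\bigl(\Omega^{<a}\cup(I\cap\Omega^{=a})\bigr)-\rk_U(\Omega^{<a})
\ge|I\cap\Omega^{=a}|-e_a(I).
\]
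Sum over $0\le a<\theta$, noting that $e_0(I)=0$. For a basis, use
$w(I)=\sum_{a\ge1}(\dim U-|I\cap\Omega^{<a}|)$ and take $\theta=t+1$.
\end{proof}

\begin{lemma}\label{lem:move}
Suppose that, for each $a\in[t]$, the space $\Gamma\le\F^\Omega$ has an
$\ell$-dimensional subspace supported on $\{x_a=1\}$. Then $W(\Gamma)\ge t\ell$,
and for every $g$,
\[
\dim(\Gamma^\flat+g\Gamma^\flat)-\dim\Gamma\le2\bigl(W(\Gamma)-t\ell\bigr).
\]
\end{lemma}

\begin{proof}
The space $\Gamma^\flat$ satisfies the same hypothesis. So each basis for
$\Gamma^\flat$ has at least $\ell$ elements with $x_a=1$, for every $a$. This
gives $\Delta_0:=W(\Gamma)-t\ell\ge0$.

Fix $S\subseteq[t]$ and put $f=\sum_{a\in S}x_a$. The sum of $f$ over any basis
for $\Gamma^\flat$ lies between $|S|\ell$ and $W(\Gamma)-(t-|S|)\ell$, an
interval of length $\Delta_0$. Take all ranks in $\Gamma^\flat$. Choosing
elements greedily in decreasing and in increasing order of $f$ gives bases on
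which this sum is $\sum_{u\ge1}\rk\{f\ge u\}$ and
$\sum_{u\ge1}(\dim\Gamma-\rk\{f<u\})$, respectively. Hence
\[
\sum_{u\ge1}\chi_u\le\Delta_0,\qquad
\text{where }\chi_u=\rk\{f\ge u\}+\rk\{f<u\}-\dim\Gamma .
\]
The subspace
$(\Gamma^\flat\cap\F^{\{f\ge u\}})\oplus(\Gamma^\flat\cap\F^{\{f<u\}})$ has
codimension $\chi_u$ in $\Gamma^\flat$. The coordinate projector onto
$\{f\ge u\}$ maps it into $\Gamma^\flat$. The indicator vector of $S$ acts as
multiplication by $\zeta^f$, which is a linear combination of these projectors
and the identity. It therefore maps a subspace of $\Gamma^\flat$ of codimension
at most $\Delta_0$ into $\Gamma^\flat$. Finally, every $g$ is a sum of two
indicator vectors, because $\kappa\le3$.
\end{proof}

\subsection{The Repair I/O Lower Bound}

\begin{proposition}\label{prop:log}
Fix $\ell\ge r\ge2$ and put $m=\log_r\ell$. For all sufficiently large $n$,
every $(n,n-r,\ell)$ MDS array code satisfies
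$\gamma(\C)\ge(1+10^{-5}/m)\,n\ell/r$.
\end{proposition}

\begin{proof}
Set
\[
s=\lceil4(m+1)\rceil\le9m,\qquad t=rs,\qquad\delta=10^{-4},\qquad
\varepsilon=\delta/s .
\]
It suffices to derive a contradiction, for large $n$, from the assumption
$\gamma(\C)+\ell\le(1+\varepsilon)n\ell/r$.

Index the columns by $[n]\times[\ell]$, and let $C_j$ be the set of columns of
node $j$. Evaluation on the columns identifies $\V^*$ with a subspace
$\Gamma\le\F^{[n]\times[\ell]}$. Let $Q_b$ be the support of $L_b\le\Gamma$. The
columns of any $r$ nodes form a basis for $\Gamma$, and $C_b$ is a basis for
$L_b$.

Let $p(\omega)$ be the proportion of nodes $b$ with $\omega\in Q_b$, and let
$p(S)=\sum_{\omega\in S}p(\omega)$. By \eqref{eq:cost}, the average of $p(C_j)$
is at most $(1+\varepsilon)\ell/r$. Let $J$ consist of the columns of $r$ nodes
with the smallest values of $p(C_j)$. Then $p(J)\le(1+\varepsilon)\ell$. Also
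$|J\cap Q_b|\ge\ell$ for every $b$.

Choose nodes $b_1,\dots,b_t,i$ independently and uniformly. Define patterns by
letting $x_a(\omega)=1$ exactly when $\omega\in Q_{b_a}$. Then $w(\omega)$ has
the binomial distribution $\mathrm{Bin}(t,p(\omega))$. Put
$\Delta=w(J)-t\ell$. Lemmas~\ref{lem:flat} and~\ref{lem:move} give
\begin{equation}\label{eq:Delta}
0\le W(\Gamma)-t\ell\le\Delta,\qquad 0\le w(J)-W(\Gamma)\le\Delta,\qquad
\E\Delta\le t\varepsilon\ell=\delta r\ell .
\end{equation}

\emph{Step 1: comparing $C_i$ with $J$.} Suppose that $i$ is regular for
$\{L_{b_1},\dots,L_{b_t}\}$, and let $R$ consist of the columns of $r$ nodes of
its type. Then $|R_z|=r|(C_i)_z|$ for all $z$, and
$\Delta':=rw(C_i)-t\ell\ge0$. By Lemma~\ref{lem:flat}, deleting at most
$\Delta'$ elements from $R$ and at most $\Delta$ elements from $J$ leaves sets
that are independent for $\Gamma^\flat$. By Lemma~\ref{lem:move},
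$\Lambda(\Gamma^\flat)\le2\Delta$. So Lemma~\ref{lem:invariant} yields
$\partial(R,J)\le\Delta'+5\Delta$.

We have $\E(rw(C_i)-t\ell)\le\delta r\ell$. By \eqref{eq:irregular}, $i$ is
irregular with probability $o(1)$, and all the quantities involved are bounded
independently of $n$. Therefore
\begin{equation}\label{eq:step1}
\E\sum_z\Bigl(|(C_i)_z|-\frac{|J_z|}r\Bigr)_+\le6\delta\ell+o(1).
\end{equation}

\emph{Step 2: $L_i^\flat$ is almost invariant.} Call a column \emph{light} if
$p(\omega)\le50/r$. Let $\Omega$ be the union of $J$ and the set of light
columns. From now on, replace $\Gamma$ and all the $L_b$ by their projections to
$\Omega$. These projections are injective because $J\subseteq\Omega$, so
Lemma~\ref{lem:move} and \eqref{eq:Delta} still apply. If a set
$S\subseteq\Omega$ depends only on $b_1,\dots,b_t$, then
\begin{equation}\label{eq:light}
\E_i|(S\setminus J)\cap Q_i|\le\frac{50}r\,|S\setminus J|,\qquad
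\E_i|J\cap Q_i|\le(1+\varepsilon)\ell .
\end{equation}

By Lemma~\ref{lem:flat}, there is a basis $J^\flat$ for $\Gamma^\flat$ with
$|J^\flat\setminus J|\le\Delta$. By Lemma~\ref{lem:move}, for each $g$ it
extends to a basis $J^g$ for $\Gamma^\flat+g\Gamma^\flat$ with
$|J^g\setminus J|\le3\Delta$. We choose these sets without reference to $i$. The
space $L_i^\flat+gL_i^\flat$ lies in $\Gamma^\flat+g\Gamma^\flat$ and is
supported on $Q_i$, so its dimension is at most $|J^g\cap Q_i|$. Hence
\begin{equation}\label{eq:Lambda}
\E\,\Lambda(L_i^\flat)\le(\varepsilon+150\delta)\ell .
\end{equation}
Likewise, $J^\flat\cap Q_i$ contains a basis $K_i$ for $L_i^\flat$, and
\begin{equation}\label{eq:Ki}
\E\,|(J\cap Q_i)\setminus K_i|\le\E\,|(J\cup J^\flat)\cap Q_i|-\ell
\le(\varepsilon+50\delta)\ell .
\end{equation}

\emph{Step 3: most of $C_i$ is independent for $L_i^\flat$.} Let $I$ be the set
of light columns in $C_i$. It is independent for $L_i$. Put $\theta=50s$ and
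\[
\psi(S)=\sum_{\omega\in S}(\theta-w(\omega))_+=\sum_{a=1}^\theta|S\cap\Omega^{<a}|
\qquad(S\subseteq\Omega).
\]
Since $|I\cap\Omega^{<\theta}|\ge\psi(I)/\theta$, Lemma~\ref{lem:flat} gives
\begin{equation}\label{eq:rankI}
\rk_{L_i^\flat}(I)\ge\Bigl(1+\frac1\theta\Bigr)\psi(I)
-\sum_{a=1}^\theta\rk_{L_i}(\Omega^{<a}).
\end{equation}
A column that is not light has $\theta-tp(\omega)<0$. Therefore
\begin{equation}\label{eq:psiI}
\E\,\psi(I)\ge\E_i\sum_{\omega\in C_i}\bigl(\theta-tp(\omega)\bigr)
\ge\theta\ell-(1+\varepsilon)s\ell .
\end{equation}

For each $a$, extend $J\cap\Omega^{<a}$ by a set $S_a$ to a maximal subset of
$\Omega^{<a}$ that is independent for $\Gamma$. Then $S_a\cap J=\varnothing$,
and $\sum_a|S_a|=\sum_ae_a(J)\le\Delta$. A vector of $\Gamma$ that vanishes on
this maximal set vanishes on all of $\Omega^{<a}$. Thus
$\rk_{L_i}(\Omega^{<a})\le|J\cap\Omega^{<a}\cap Q_i|+|S_a\cap Q_i|$, and
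\eqref{eq:light} gives
\begin{equation}\label{eq:ranks}
\E\sum_{a=1}^\theta\rk_{L_i}(\Omega^{<a})
\le\sum_{\omega\in J}p(\omega)\,\E(\theta-w(\omega))_++50\delta\ell .
\end{equation}

Fix $\omega\in J$ and write $p=p(\omega)$. Let $w'$ have distribution
$\mathrm{Bin}(t,\min\{p,2/r\})$ and mean $\mu$. Its mean and variance are at
most $2s$. Apply the inequality $(u-c)_+\le u^2/(4c)$ with $u=w'-\mu$ and
$c=\theta-\mu\ge48s$. This gives
\[
\E(\theta-w(\omega))_+\le\E(\theta-w')_+=\theta-\mu+\E(w'-\theta)_+
\le\theta-\mu+\frac1{96}.
\]
Moreover $p\mu\ge2sp-s/r$. For $p\le2/r$ this is $(rp-1)^2\ge0$, and for $p>2/r$
we have $\mu=2s$. As $|J|=r\ell$, the sum over $J$ in \eqref{eq:ranks} is at
most
\[
\Bigl(\theta-2s+\frac1{96}\Bigr)(1+\varepsilon)\ell+s\ell
=\theta\ell-s\ell+48\delta\ell+\frac{(1+\varepsilon)\ell}{96}.
\]
Combining this with \eqref{eq:rankI}, \eqref{eq:psiI} and \eqref{eq:ranks}, we
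obtain
\begin{equation}\label{eq:step3}
\E\,\rk_{L_i^\flat}(I)\ge\ell-(1+\varepsilon)\Bigl(\frac1{50}+\frac1{96}\Bigr)\ell
-99\delta\ell\ge0.95\,\ell .
\end{equation}

\emph{Step 4: entropy.} Apply Lemma~\ref{lem:invariant} in $L_i^\flat$ to $K_i$
and a maximal independent subset of $I$. By \eqref{eq:Lambda}, \eqref{eq:Ki} and
\eqref{eq:step3},
\[
\E\,\partial(J\cap Q_i,C_i)\le(3\varepsilon+350\delta+0.05)\ell\le0.09\,\ell .
\]
Write $\nu(z)=|J_z|$ and $\nu_i(z)=|(J\cap Q_i)_z|$. Together with
\eqref{eq:step1}, the last inequality shows that, for large $n$,
\[
\E\sum_z\bigl(\nu_i(z)-\nu(z)/r\bigr)_+\le0.1\,\ell .
\]
Call $z$ \emph{good} if $\nu_i(z)\le3\nu(z)/(2r)$. Every other $z$ satisfies
$\nu_i(z)<3(\nu_i(z)-\nu(z)/r)$. Since $\sum_z\nu_i(z)\ge\ell$, it follows that
$\E\sum_{z\text{ good}}\nu_i(z)\ge0.7\,\ell$.

For fixed $b_1,\dots,b_t,i$, let $\omega$ be uniform in $J$. Put
$Y_a=x_a(\omega)$ for $a\le t$, and let $Y_{t+1}$ be the indicator of
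$\omega\in Q_i$. With $\mathsf H$ denoting Shannon entropy,
\[
\mathsf H(Y_{t+1}\mid Y_1,\dots,Y_t)
\ge\frac1{r\ell}\sum_z\nu_i(z)\log\frac{\nu(z)}{\nu_i(z)}
\ge\frac{\log(2r/3)}{r\ell}\sum_{z\text{ good}}\nu_i(z).
\]
As $\log(2r/3)\ge0.4\log r$ for $r\ge2$, the expectation of this conditional
entropy is at least $0.28(\log r)/r$. The nodes $b_1,\dots,b_t,i$ are
exchangeable and conditioning reduces entropy. So the same lower bound holds for
$\E\,\mathsf H(Y_a\mid Y_1,\dots,Y_{a-1})$ for every $a$. The chain rule now
gives
\[
(m+1)\log r=\log|J|\ge\E\,\mathsf H(Y_1,\dots,Y_t)\ge0.28\,s\log r
\ge1.12\,(m+1)\log r,
\]
a contradiction.
\end{proof}

\section{Constructions over Large Fields}\label{sec:constr}

Throughout this section $q$ is large. Following \cite{GR,RTGE}, we perturb a
parity-check matrix of $\ell$ interleaved scalar MDS codes.

\begin{lemma}\label{lem:deform}
Let the entries of $H(\lambda)$ be polynomials over $\F_q$ of degree at most
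$1$, and suppose that $H(0)$ defines an $(n,n-r,\ell)$ MDS array code. Then so
does $H(\lambda)$ for some $\lambda\in\F_q^\times$ outside any prescribed set of
$n$ values.
\end{lemma}

\begin{proof}
The $\binom nr$ relevant determinants are non-zero polynomials of degree at most
$r\ell$, and $q>r\ell\binom nr+n+1$.
\end{proof}

In each construction the nodes receive labels from a set of some size $K$. We
assign the labels cyclically, so that each is used at most $\lceil n/K\rceil$
times. The repair matrix of a node depends only on its label, and $\lambda$ is
chosen by Lemma~\ref{lem:deform}.

\subsection{Repair I/O}

The first construction is a piggybacking design in the sense of \cite{RSR}. For
$\ell=2$, compare the bidirectional design for systematic nodes in \cite{Wang}.

\begin{proposition}\label{prop:A}
For $2\le\ell\le r$ and $n\ge2r$, there is an $(n,n-r,\ell)$ MDS array code with
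$\gamma(\C)\le k+(\ell-1)^2\lceil n/(r\ell-\ell)\rceil$.
\end{proposition}

\begin{proof}
Work in $\F_q^r\otimes\F_q^\ell$, with basis $e_a\otimes f_y$, where
$a\in\{*\}\cup\Z/(r-1)$ and $y\in[\ell]$. Give node $j$ a label $(y_j,u_j)$ in
$[\ell]\times\Z/(r-1)$, with the first entry varying fastest. Put
$S_j=\{u_j+1,\dots,u_j+\ell-1\}\subseteq\Z/(r-1)$, and fix a bijection
$\sigma_j:[\ell]\setminus\{y_j\}\to S_j$.

For each $y$, at least $r-1$ nodes have $y_j\ne y$. Applying row operations to a
Vandermonde matrix, choose $x_{1,y},\dots,x_{n,y}\in\F_q^r$, any $r$ of them
independent, so that $r-1$ of these nodes receive the vectors $e_a$, $a\ne*$.
All the other vectors then have non-zero $e_*$-coordinate. Define
\[
h_{j,y_j}=x_{j,y_j}\otimes f_{y_j},\qquad
h_{j,y}=x_{j,y}\otimes f_y+\lambda\,e_{\sigma_j(y)}\otimes f_{y_j}
\quad(y\ne y_j).
\]
This is MDS at $\lambda=0$. Let $M_i$ read the coordinates $e_a\otimes f_{y_i}$
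with $a\in\{*\}\cup S_i$. Then $M_iH_i$ is invertible for $\lambda\ne0$.

If $y_j\ne y_i$, then only column $y_i$ of $M_iH_j$ can be non-zero. It vanishes
for the $r-\ell$ nodes with $x_{j,y_i}=e_a$ and $a\notin\{*\}\cup S_i$. If
$y_j=y_i$, then $\nz(M_iH_j)=1+|S_i\cap S_j|$. Each element of $S_i$ lies in
$\ell-1$ of the $r-1$ cyclic intervals. Therefore
\[
\sum_j\nz(M_iH_j)\le n-(r-\ell)+(\ell-1)^2\left\lceil\frac n{r\ell-\ell}\right\rceil .
\]
Subtract the contribution $\ell$ of node $i$.
\end{proof}

For $\ell=r$ one more label is available. The next construction extends the
three-class pattern of \cite{ZLH25,Wu}.

\begin{proposition}\label{prop:B}
There is an $(n,n-r,r)$ MDS array code with
$\gamma(\C)\le k+(r-1)\lceil n/(r+1)\rceil$.
\end{proposition}

\begin{proof}
Let $\F_q^{r+1}$ have basis $f_0,\dots,f_r$, and let $Z$ be the subspace of
vectors with coordinate sum zero. Work in $\F_q^r\otimes Z$. Choose
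$x_1,\dots,x_n\in\F_q^r$, any $r$ of them independent. Give node $j$ a label
$a\in\{0,\dots,r\}$ and the columns
\[
(x_j+\lambda e_{\sigma(y)})\otimes(f_y-f_a),\qquad
y\in\{0,\dots,r\}\setminus\{a\},
\]
where $\sigma$ is a bijection onto $[r]$. At $\lambda=0$ the column space is
$x_j\otimes Z$, so the code is MDS.

The repair matrix for label $a$ extracts the coefficient of $f_a$. On a node $j$
with label $a$, its determinant is
$\pm\lambda^{r-1}(\lambda+\mathbf 1^{\mathsf T}x_j)$. We choose $\lambda$ so
that all these determinants are non-zero. On a node with any other label it
reads at most one column. Hence
$\gamma(\C)+r\le n+(r-1)\lceil n/(r+1)\rceil$.
\end{proof}

The following result is due to Guruswami and Rawat \cite{GR,RTGE}. We include a
proof in order to fix the field size.

\begin{proposition}\label{prop:C}
For $\ell=r^m$ with $m\in\Z_{\ge1}$, there is an $(n,n-r,\ell)$ MDS array code
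with $\gamma(\C)\le(1+1/m)\,n\ell/r$.
\end{proposition}

\begin{proof}
Use a basis $e_a\otimes f_y$ with $a\in\Z/r$ and $y\in(\Z/r)^m$. Let
$x_1,\dots,x_n$ be Vandermonde vectors with $e_0$-coordinate $1$. Give node $j$
a label $(d,u)\in[m]\times\Z/r$, and let $\bar y$ be $y$ with its $d$-th entry
replaced by $u$. Put $h_{j,y}=x_j\otimes f_y$ if $y_d=u$, and
$h_{j,y}=x_j\otimes f_y+\lambda e_{y_d-u}\otimes f_{\bar y}$ otherwise.

The repair matrix for label $(d,u)$ reads all coordinates $e_a\otimes f_y$ with
$y_d=u$. On a node $j$ with this label it gives a block diagonal matrix with
invertible blocks $[x_j,\lambda e_1,\dots,\lambda e_{r-1}]$. On any other node
it reads only the $\ell/r$ columns with $y_d=u$. Thus
$\gamma(\C)+\ell\le(\ell/r)\bigl(n+(r-1)\lceil n/(rm)\rceil\bigr)$, which
implies the bound.
\end{proof}

\subsection{Repair Bandwidth}

\begin{proposition}\label{prop:D}
Let $s=\lfloor r/2\rfloor$ and $K=3s(s+1)/2$. There is an $(n,n-r,2)$ MDS array
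code with $\beta(\C)\le n-2+\lceil n/K\rceil$.
\end{proposition}

\begin{proof}
Write vectors of $\F_q^r$ as $x=(x_1,\dots,x_s;x_0)$, with
$x_1,\dots,x_s\in\F_q^2$ and $x_0\in\F_q^{r-2s}$. Let $\mathcal P$ be the set of
the $s(s+1)/2$ subsets of $[s]$ of size $1$ or $2$. For $Q\in\mathcal P$, put
$\pi_Q(x)=\sum_{a\in Q}x_a$.

Fix $P\in\mathcal P$, with least element $i$. If $P=\{i,i'\}$, let $c_{i'}=1$
and $c_a=0$ for $a\ne i'$. If $P=\{i\}$, let $c_i=1$ and $c_a=-1$ for $a\ne i$.
Given parameters $\tau,\xi_1,\dots,\xi_s,x_0$, define $x,x'\in\F_q^r$ by
\[
x_a=\xi_a(1,\tau)+c_a(0,1)\quad(a\in[s]),\qquad x'_i=(1,\tau),
\]
with all other components of $x'$ equal to zero. The determinant
$\det(\pi_Qx',\pi_Qx)$ equals $\sum_{a\in Q}c_a$ if $i\in Q$, and it is zero
otherwise. Hence
\begin{equation}\label{eq:P}
\det(\pi_Qx',\pi_Qx)\ne0\iff Q=P .
\end{equation}

Give each node $j$ a label $(g,P)\in[3]\times\mathcal P$ and a pair
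$(x^{(j)},x'^{(j)})$ of the above form for $P$. Every non-zero linear functional
of $x$ is a non-zero polynomial of degree at most $2$ in the parameters. Choose
the pairs one after another. Each new $x^{(j)}$ has to avoid at most
$\binom{n-1}{r-1}$ hyperplanes, and $q>2\binom{n-1}{r-1}$. So we can make any
$r$ of the vectors $x^{(j)}$ independent.

Let $u_1,u_2,u_3\in\F_q^2$ be pairwise independent, and let $\phi_g$ be a
functional with kernel $\langle u_g\rangle$. In $\F_q^r\otimes\F_q^2$, give a
node $j$ with label $(g,P)$ the columns
\[
x^{(j)}\otimes u_{g'},\qquad(x^{(j)}+\lambda x'^{(j)})\otimes u_{g''},
\qquad\text{where }\{g,g',g''\}=[3].
\]
At $\lambda=0$ the column space is $x^{(j)}\otimes\F_q^2$, so the code is MDS.

Use $\pi_P\otimes\phi_g$ as the repair matrix for label $(g,P)$. It kills a
column of every node whose label has first entry different from $g$. On a node
with label $(g,P')$, it has rank $2$ exactly when $P'=P$, by \eqref{eq:P}. So at
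most $\lceil n/K\rceil-1$ helpers send two symbols, and the others send at most
one.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
For $\ell=r$, combine Propositions~\ref{prop:diag} and~\ref{prop:B}. For
$\ell=2<r$, combine Propositions~\ref{prop:two} and~\ref{prop:A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
Part (a) follows from Propositions~\ref{prop:leading} and~\ref{prop:A}. The
lower bound in (b) is Proposition~\ref{prop:log}.

For the upper bound, write $\ell=\sum_{j=0}^Ma_jr^j$ in base $r$, where
$M=\lfloor\log_r\ell\rfloor\ge1$. A nodewise direct sum of MDS array codes with
the same $n$ and $r$ is MDS. Its sub-packetization is the sum of theirs, and its
repair I/O is at most the sum of theirs. For each $j\ge1$, take $a_j$ copies of
the code of Proposition~\ref{prop:C} with sub-packetization $r^j$. If $a_0\ge1$,
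add a scalar MDS code (when $a_0=1$) or the code of Proposition~\ref{prop:A}
with sub-packetization $a_0$. For large $n$, this last summand has repair I/O at
most $2n$. Hence
\[
\frac{\gamma(\C)}n\le\frac\ell r+\sum_{j=1}^M\frac{a_jr^{j-1}}j+2 .
\]
The terms with $j\ge M/2$ contribute at most $(2/M)\ell/r$. The remaining terms
and the constant $2$ contribute at most
\[
r^{\lceil M/2\rceil-1}+1\le2\cdot2^{-\lfloor M/2\rfloor}r^{M-1}
\le\frac4M\cdot\frac\ell r .
\]
Since $\log_r\ell<M+1\le2M$, the upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:III}]
Combine Propositions~\ref{prop:bw} and~\ref{prop:D}.
\end{proof}

\end{document}
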